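\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}

\title{Online Bin Packing with a Known Horizon:\\ Matching the Offline Excess for Every Unknown Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bin packing when the number $n$ of items is known and their sizes are drawn independently from an unknown distribution. The \emph{excess} of a packing method is the expected number of bins it uses beyond $n\gamma$, where $\gamma$ is the long-run number of bins per item in an optimal packing. For general distributions the best known online guarantee is $O(\sqrt n)$, however small the offline excess may be. We give a single policy whose excess, for every distribution, is at most a universal constant times $\sum_{k\le n}\varphi(k)/k$, where $\varphi(k)$ is one plus the largest offline excess on at most $k$ items. Hence the online and offline excess always have the same growth exponent, and they have the same order when the offline excess grows like a positive power of $n$. In general the logarithmic loss cannot be removed. The bound holds for every exchangeable sequence, including a fixed list in random order. The policy keeps a reoptimized stock of reserved space, and it corrects this stock in such a way that every batch of reservations remains an exact random sample of the input.
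\end{abstract}

\section{Introduction}\label{se:intro}

Bin packing asks for the fewest unit bins that hold a given list of items. It models cutting stock, vehicle loading and server allocation, and it has long been a test case for the average-case analysis of algorithms. In the online version, items with sizes $X_1,\ldots,X_n\in(0,1]$ arrive one at a time, and each must be placed in a bin for good before the next is seen. Policies may randomize. A policy is \emph{closed} if it knows $n$ and \emph{open-ended} otherwise. We write $B^\pi_n$ for the number of bins that policy $\pi$ uses.

The benchmark is a prophet who sees the whole list. Let $\OPT$ denote the least number of bins that hold a list, and put
\[
b_0=0,\qquad b_k=\E[\OPT(X_1,\ldots,X_k)].
\]
If the sizes are independent with distribution $F$, then $b_k$ is subadditive, so $\gamma_F=\lim b_k/k$ exists and the \emph{offline excess} $\Delta_k=b_k-k\gamma_F$ is non-negative. The \emph{excess} of a policy is $\E[B_n^\pi]-n\gamma_F$. It is at least $\Delta_n$, and it bounds the regret $\E[B_n^\pi]-b_n$ from above. When $\gamma_F=\E[X_1]$, the excess is the expected empty space in the bins, known as the \emph{waste}.

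The basic question is whether a policy can match the excess of the prophet on whatever distribution it faces. For integer sizes and a fixed integer capacity, it can \citep{CW86,SS06}. For real sizes, open-ended policies cannot. Under the uniform distribution on $(0,u]$ with $u\le 1/2$, the offline waste is bounded \citep{BJLMM84}, yet no open-ended policy has waste $o(\sqrt n)$ \citep{CCG02}. For closed policies the question has remained open. To our knowledge, the best result for general distributions is the $O(\sqrt n)$ bound of \citet{LL21}. That is the right rate for the worst distribution, but it does not improve when $\Delta_n$ is small.

We answer the question for all distributions, up to a logarithmic factor that cannot be avoided. Our argument needs only that the sizes be exchangeable, and the result is stated through the following offline quantity.

\begin{definition}[Excess profile]\label{def:profile}
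Let $X_1,\ldots,X_n$ be exchangeable and let $\gamma\ge0$. The \emph{excess profile} at rate $\gamma$ is the non-decreasing function
\[
\varphi(k)=1+\max_{0\le i\le \min\{k,n\}}\{b_i-i\gamma\},\qquad k\ge1.
\]
\end{definition}

\begin{theorem}[Online-to-offline comparison]\label{thm:main}
There is a universal constant $M$ and, for each $n$, a policy $\widehat\pi$ that depends only on $n$, such that for every exchangeable sequence of sizes and every $\gamma\ge0$,
\begin{equation}\label{eq:main}
\E[B^{\widehat\pi}_n]\le n\gamma+M\sum_{k=1}^n\frac{\varphi(k)}{k}.
\end{equation}
\end{theorem}

For a fixed list in uniformly random order, the choice $\gamma=\OPT/n$ turns \eqref{eq:main} into a regret bound for that particular list. For independent sizes, the choice $\gamma=\gamma_F$ gives the following at once.

\begin{corollary}[Independent sizes]\label{cor:iid}
For every distribution $F$ on $(0,1]$, the excess $e_n$ of $\widehat\pi$ satisfies
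\[
\Delta_n\le e_n\le M(1+\log n)\Big(1+\max_{k\le n}\Delta_k\Big).
\]
If $\Delta_k=O(k^\alpha)$ for some $\alpha>0$, then $e_n=O(n^\alpha)$. In particular,
\[
\limsup_{n\to\infty}\frac{\log(1+e_n)}{\log n}=\limsup_{n\to\infty}\frac{\log(1+\Delta_n)}{\log n}.
\]
\end{corollary}

The lower bound $\Delta_n$ also applies to policies that know $F$. Thus neither knowledge of the distribution nor knowledge of the future changes the exponent. Since $\Delta_k=O(\sqrt k)$ for every $F$ \citep{LL21}, the corollary contains the known $O(\sqrt n)$ rate. It improves on that rate whenever $\Delta_k=o(\sqrt k)$. We show in Section~\ref{se:sharp} that every order $\Delta_k=\Theta(k^\alpha)$ with $0<\alpha<1/2$ occurs, and $\widehat\pi$ has the optimal order in each of these cases.

We take the goal of a harmonic total loss from the analysis of the stochastic knapsack problem by \citet{AX20}. With $k$ periods to go, their policy recomputes its threshold so that the current capacity is spread evenly over the remaining arrivals. The residual against a prophet bound then grows by $O(1/k)$ per period, and the total loss is a harmonic sum. In our policy a stock of \emph{slots} plays a part resembling that of capacity. A slot is a place in a bin that is reserved for a future item of at most a given size. With $k$ items to go, we keep about $k$ slots, evenly spread over the quantiles of the sizes at resolution about $1/k$. We correct the stock each time $k$ halves, and each correction costs a bounded number of misplaced items on average.

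The new difficulty is that the corrections must themselves be packed. A batch of slots chosen in response to past shortages is not a random sample, and we assume nothing about how well any other kind of list packs. We resolve this by splitting each correction into a bounded number of \emph{layers}. The layers depend strongly on one another and on the past. A sign symmetry nevertheless makes each one, taken alone, an exact random sample of the input.

\subsection*{Organization of the paper}

Section~\ref{se:lit} reviews related work, and Section~\ref{se:prophet} bounds the cost of packing a random sample. Section~\ref{se:policy} defines the policy. Section~\ref{se:layers} identifies the law of its layers. Section~\ref{se:overflow} shows that only $O(\log n)$ items miss a slot and proves Theorem~\ref{thm:main}. Section~\ref{se:sharp} discusses sharpness, Section~\ref{se:other} treats other packing and covering problems, and Section~\ref{se:conclusion} lists open questions.

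\section{Literature review: bin packing and reoptimization}\label{se:lit}

For integer sizes, \citet{CW86} showed that the optimal waste is of order $1$, $\sqrt n$ or $n$. The Sum-of-Squares algorithm and its variants attain these orders without knowing the distribution \citep{SS06}, and \citet{GR20} gave a primal-dual policy with $O(\sqrt n)$ regret. With known horizon and distribution, \citet{BF20} obtained bounded regret by re-solving. The constants in all of these results depend on the bin capacity or on the finite set of sizes, so they do not pass to the limit of real sizes.

For real sizes, the most studied case is the uniform distribution on $(0,1]$. There the offline waste is $\Theta(\sqrt n)$, the best open-ended waste is $\Theta(\sqrt{n\log n})$ \citep{Shor86,Shor91}, and the best closed waste is $\Theta(\sqrt n)$ \citep{Closed02}. For arbitrary distributions, \citet{RT93} obtained regret $O(\sqrt n\log^{3/4}n)$ with an open-ended policy. The work closest to ours is \citet{LL21}, who obtained $O(\sqrt n)$ with a closed policy, both for an unknown distribution and in random order.

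The last two papers, and also \citet{ADKS22}, pack copies of earlier items and use the result as a template for later ones. We borrow this device, as well as the symmetry between past and future items on which \citet{LL21} rely. A template built without feedback differs from the items it must hold by a random walk, and this is the source of their $\sqrt n$ term. The assignment of items to slots is an upright matching problem in the sense of \citet{KLM84} and \citet{Shor86}.

Logarithmic regret for stochastic knapsack problems appears in \citet{Lueker98} and \citet{AX20}. Balancing a stock over nested intervals is used in dynamic spatial matching by \citet{Kanoria21}. Adaptive reallocation over intervals that merge as the horizon shrinks is used in online sorting by \citet{Hu25}, and optimal logarithmic bounds for that problem are given by \citet{Hermansen26}, \citet{PT26} and \citet{FK26}. Our cells follow the same pattern. In sorting, however, every batch of reservations is cheap to arrange, so the law of a batch does not matter.

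\section{A prophet bound for random samples}\label{se:prophet}

Break ties among the sizes with independent uniform variables and list the items from largest to smallest. The \emph{position} of an item is its place in this list, so position $1$ is the largest. By exchangeability, the order in which the positions arrive is uniformly random and independent of the sorted sizes. A policy does not know positions, but it can compare the positions of any two items it has seen.

A \emph{Bernoulli sample of rate $a$} is a random set of positions that is independent of the sorted sizes and contains each position independently with probability $a$.

\begin{lemma}[Cost of a sample]\label{lm:sample}
For every integer $k\ge1$ we have $\varphi(2k)\le2\varphi(k)$. If $\mathcal S$ is a Bernoulli sample of rate $a$ and $k\ge na$, then
\[
\E[\OPT(\mathcal S)]\le na\gamma+2\varphi(k).
\]
\end{lemma}

\begin{proof}
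Split $i\le n$ items into $\lceil i/k\rceil$ groups of at most $k$ and pack the groups separately. This gives $b_i-i\gamma\le\lceil i/k\rceil(\varphi(k)-1)$, and the first claim follows. Given $|\mathcal S|=i$, the sizes in $\mathcal S$ have the law of the unordered list $X_1,\ldots,X_i$. Hence
\[
\E[\OPT(\mathcal S)]\le\gamma\,\E|\mathcal S|+\E\lceil|\mathcal S|/k\rceil\,\varphi(k)\le na\gamma+2\varphi(k).\qedhere
\]
\end{proof}

So if the slots come in Bernoulli samples whose rates add up to at most one, their total cost is $n\gamma$ plus a sum of values of $\varphi$. This holds however the samples depend on one another.

\section{The reoptimized policy $\widehat\pi$ and its residuals}\label{se:policy}

Theorem~\ref{thm:main} is trivial for $n=1$, so let $n\ge2$. Throughout,
\[
J=\lceil\log_2n\rceil,\qquad P=3J,\qquad L=2^{12},\qquad\theta=2^{-8},\qquad\text{so that }\theta L=16.
\]

\paragraph{Labels.}
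The policy draws $n$ independent uniform variables on $(0,1)$ and gives the $k$th smallest to the $k$th arrival as its \emph{time} $T$. The times of positions $1,\ldots,n$ are then independent and uniform.

An item with $T>5/9$ is \emph{late}. Its \emph{level} is the integer $j\ge1$ for which $\frac49 2^{-j}\le1-T<\frac49 2^{1-j}$. An item with $T\le5/9$ is declared a \emph{proxy} with probability $4/5$ and a \emph{regulator} otherwise, and it independently receives level $j\ge 1$ with probability $2^{-j}$. A regulator also receives a uniform \emph{color} in $\{1,\ldots,L\}$.

The \emph{label} of a position consists of its time, type, level and color. Labels are independent, identically distributed, and independent of the sorted sizes. They satisfy
\begin{equation}\label{eq:rates}
\PP(\text{late, level }j)=\PP(\text{proxy, level }j)=\tfrac49\,2^{-j},\qquad
\PP(\text{regulator, level }j)=\tfrac19\,2^{-j}.
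\end{equation}

\paragraph{Phases.}
Let $t_p=\frac59\,2^{p/2-J}$ for $0\le p\le2J$. Phase $0$ consists of the items with $T\le t_0$. For $1\le p\le2J$, phase $p$ consists of those with $t_{p-1}<T\le t_p$. For $1\le j\le J$, phase $2J+j$ consists of the late items of level $j$. The items of phase $0$ and the late items of level above $J$ each get a bin of their own. Their expected number is $n2^{-J}\le1$.

We attach to each phase a \emph{height}
\[
h(p)=J-\lceil p/2\rceil\quad(0\le p\le2J),\qquad h(2J+j)=j\quad(1\le j\le J).
\]
If $\rho_p$ is the probability that a given position belongs to phase $p$, then
\begin{equation}\label{eq:heights}
\rho_p\,2^{h(p)}\le1\quad(0\le p\le P),\qquad t_p\,2^{h(p)}\ge\tfrac13\quad(0\le p\le2J).
\end{equation}

\paragraph{Layers and slots.}
A \emph{layer} is a set of items that have already arrived. To \emph{issue} a layer, the policy packs copies of these items optimally into new bins and regards each copy as an empty slot. The slot has the size and the position of the item it copies. Layers are issued only at the start of a phase.

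An item of phases $1,\ldots,P$ takes a free slot whose position is as large as possible without exceeding its own. Such a slot is large enough to hold it. If there is none, the item \emph{overflows} and gets its own bin. Let $\cO$ be the number of overflows.

\paragraph{Proxy layers.}
At the start of each phase $p=1,\ldots,2J+1$, the policy issues two identical layers, each consisting of the proxies of phase $p-1$. Informally, one copy of a proxy replaces the slot that the proxy consumed, and the other stands in for a late item of the same level.

\paragraph{Cells.}
Once time $5/9$ has passed, all regulators are known. Cut the list of positions after each regulator, and call the pieces \emph{blocks}. For $j\ge0$, group consecutive blocks, starting from position $1$, into \emph{cells of level $j$} with $L2^j$ blocks each. The last block and the last cell of each level may be incomplete. A cell $C$ of level $j\ge1$ is the union of two cells $C',C''$ of level $j-1$, its \emph{children}; in an incomplete cell the second child may be empty. The policy finds the cell of an item by comparing the item with the regulators.

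\paragraph{Residuals and regulator layers.}
Set $W(C)=0$ for cells of level $0$ and for empty cells. At the end of phase $2J+j$, the policy computes for each cell $C$ of level $j$
\begin{align}
\xi(C)&=\#\{\text{proxies of level $j$ in }C\}-\#\{\text{late items of level $j$ in }C\},\notag\\
W^-(C)&=W(C')+W(C'')+\xi(C).\label{eq:pre}
\end{align}
The \emph{residual} $W^-(C)$ is the accumulated error from letting proxies stand in for late items.

If $j<J$, the policy then builds two layers for each color $c$, out of the regulators of level $j$ and color $c$. In each cell $C$ of level $j$ it sets $w=W^-(C)$ and goes through $c=1,\ldots,L$. If $C$ contains regulators of level $j$ and color $c$, the one with the smallest position is treated as follows.
\begin{itemize}
\item If $w<0$, it joins both layers of color $c$, and $w$ increases by one.
\item If $w>0$, it joins neither, and $w$ decreases by one.
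\item If $w=0$, it joins one of the two, chosen by a fresh fair coin.
\end{itemize}
Every other regulator of level $j$ and color $c$ in $C$ joins one of the two layers by a fresh fair coin. The $2L$ layers are issued at the start of phase $2J+j+1$.

Let $W(C)$ be the final value of $w$, and let $R(C)$ be the number of distinct colors among the level-$j$ regulators in $C$. Then
\begin{equation}\label{eq:post}
W(C)=\operatorname{sgn}(W^-(C))\,\big(|W^-(C)|-R(C)\big)^+ .
\end{equation}
The number of slots created in $C$ at this step is the number of its level-$j$ regulators plus $W(C)-W^-(C)$. The coins affect neither the residuals nor the positions of the slots.

\section{On the law of the layers}\label{se:layers}

Within a cell, the regulator layers of different colors all push the residual in the same direction. The next result shows that this cannot be detected from any one layer.

\begin{proposition}[Layers are exact samples]\label{pr:layers}
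Every layer issued by $\widehat\pi$ is a Bernoulli sample. The sum of the rates lies in $[1-1/n,\,1]$. The layers can be divided into groups $h=0,\ldots,J$ so that group $h$ has at most $2L+4$ layers, each of rate at most $2^{-h}$.
\end{proposition}

\begin{proof}
All layers are functions of the labels and the coins, so they are independent of the sorted sizes. A layer made of the proxies of phase $p$ is a Bernoulli sample of rate $\frac45\rho_p$.

Now fix one of the two layers of level $j$ and color $c$. Condition on the set of regulators, on their colors, and on the levels of all positions. This fixes the cells and the numbers $R(C)$. By \eqref{eq:rates}, each of the other positions is a proxy or a late item with probability $1/2$ each, independently.

Let $w_C$ be the value of $w$ in the level-$j$ cell $C$ when color $c$ is reached. It depends only on the types of the positions in $C$, so the $w_C$ are conditionally independent. Exchanging ``proxy'' and ``late'' throughout $C$ preserves the conditional law and negates every $\xi$ inside $C$. All updates of the residuals are odd functions, so the exchange negates $w_C$ too. Thus $w_C$ is conditionally symmetric.

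The first regulator of level $j$ and color $c$ in $C$ therefore joins our layer with conditional probability $\PP(w_C<0)+\frac12\PP(w_C=0)=\frac12$, independently across cells. The other regulators of this level and color join by independent fair coins. So the layer is a uniformly random subset of the regulators of level $j$ and color $c$. Removing the conditioning, it is a Bernoulli sample of rate $2^{-j}/(18L)$.

The proxy layers have total rate $8/9$, and the regulator layers have total rate $\frac19(1-2^{1-J})$. Put the layers made of phase-$p$ proxies in group $h(p)$, and the regulator layers of level $j$ in group $j$. At most two phases $p\le 2J$ share a height, so \eqref{eq:heights} gives the last claim.
\end{proof}

\section{A logarithmic overflow bound}\label{se:overflow}

It remains to show that almost every item finds a slot.

\begin{proposition}[Overflow bound]\label{pr:overflow}
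The expected number of overflows satisfies $\E[\cO]\le55LP$.
\end{proposition}

In Section~\ref{se:prelim} we bound $\cO$ by a shortage of slots and express that shortage through the residuals. In Section~\ref{se:residuals} we show that the residuals are small and complete the proofs.

\subsection{Preliminary observations}\label{se:prelim}

Let $I_p(y)$ be the number of phase-$p$ items with position at most $y$. Let $S_p(y)$ be the number of slots with position at most $y$ that are issued at the start of phase $p$. The first lemma is the Hall-type certificate for upright matching.

\begin{lemma}[Overflow certificate]\label{lm:hall}
On every sample path there are integers $n\ge y_1\ge\cdots\ge y_P\ge0$ such that
\[
\cO\le\sum_{p=1}^P\{I_p(y_p)-S_p(y_p)\}.
\]
\end{lemma}

\begin{proof}
Let $\cO_p$ count the overflows up to the end of phase $p$, and let $\Phi_p(y)$ count the slots with position at most $y$ that are free at that time. Thus $\cO_0=\Phi_0=0$.

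Fix $p\ge1$ and $0\le y\le n$. Let $y'$ be the largest integer in $[y,n]$ with $\Phi_p(y')=\Phi_p(y)$. If $y'<n$, some slot at position $y'+1$ was free throughout phase $p$. Hence no phase-$p$ item with position above $y'$ overflowed or took a slot with position at most $y'$. This is also true, vacuously, if $y'=n$. Therefore
\[
(\cO_p-\cO_{p-1})+\big(\Phi_{p-1}(y')+S_p(y')-\Phi_p(y')\big)\le I_p(y'),
\]
or equivalently
\[
\cO_p-\Phi_p(y)\le\cO_{p-1}-\Phi_{p-1}(y')+I_p(y')-S_p(y').
\]
Start from $p=P$ and $y=0$, and iterate down to $p=1$.
\end{proof}

To avoid incomplete cells, we append independent labels at positions $n+1,n+2,\ldots$ and define blocks, cells, residuals and slots by the same rules. We call this the \emph{extended system}; it is used only in the analysis. Its blocks are independent and identically distributed. Its phases and proxy layers agree with those of the policy on $[1,n]$. A cell of the extended system that lies in $[1,n]$ is also a cell of the policy, and it has the same residuals and creates the same slots. The next four lemmas concern the extended system.

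For a set $A$ of positions and $1\le p\le P$, define the \emph{balance} $V_p(A)$ as the number of slots in $A$ issued at the starts of phases $1,\ldots,p$, minus the number of items in $A$ that belong to phases $0,\ldots,p$.

\begin{lemma}[Balance identities]\label{lm:balance}
For $1\le p\le2J$, the balance $V_p(A)$ is the sum over the positions in $A$ of
\[
v_p=2\cdot\ind{\text{proxy},\,T\le t_{p-1}}-\ind{T\le t_p}.
\]
For $1\le j\le J$ and a cell $C$ of level $j$, we have $V_{2J+j}(C)=U(C)+W^-(C)$, where $U(C)$ is the sum over the positions in $C$ of
\[
u_j=\ind{\text{proxy, level}>j}-\ind{\text{regulator, level}\ge j}.
\]
\end{lemma}

\begin{proof}
The first identity restates the definition of the proxy layers. For the second, let $K$ be the sum of $W(D)-W^-(D)$ over the cells $D\subseteq C$ of levels $1,\ldots,j-1$. By the start of phase $2J+j$, the slots issued in $C$ number two per proxy, plus one per regulator of level below $j$, plus $K$. The items to be subtracted are all proxies, all regulators, and the late items of level at most $j$. Hence
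\[
V_{2J+j}(C)=U(C)+\#\{\text{proxies of level}\le j\text{ in }C\}-\#\{\text{late items of level}\le j\text{ in }C\}+K.
\]
By induction on \eqref{eq:pre}, the last three terms add up to $W^-(C)$.
\end{proof}

The number of positions in a cell is random. The following estimate accounts for this.

\begin{lemma}[Sums over a block]\label{lm:block}
Let $g$ be a function of one label with $|g|\le1/20$, let $G$ be the sum of $g$ over one block, and let $d\ge0$.
\begin{enumerate}
\item[(i)] If $\E g+\E g^2\le d$, then $\E e^G\le e^{18d}$.
\item[(ii)] If $\E g+\E g^2\le-d$, then $\E e^G\le e^{-6d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\E[e^g-1;\text{ regulator}]$ and $x'=\E[e^g-1;\text{ not a regulator}]$. Then $x+x'\le\E g+\E g^2$ and $|x'|\le1/18$. A block is a run of non-regulators followed by one regulator, so
\[
\E e^G=\sum_{m\ge0}\big(\tfrac89+x'\big)^m\big(\tfrac19+x\big)=1+\frac{x+x'}{\frac19-x'} .
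\]
The denominator lies in $[1/18,1/6]$, and both claims follow.
\end{proof}

\subsection{Analysis of residuals}\label{se:residuals}

A cell receives new noise $\xi$ of order $\sqrt L$ and can absorb a residual of order $L$. As a result, the residuals do not grow with the level, even though cells keep merging.

\begin{lemma}[Residual bound]\label{lm:residual}
For every cell $C$ of level $1\le j\le J$, we have $\E\exp\{2\theta|W^-(C)|\}\le e^8$.
\end{lemma}

\begin{proof}
Call $\cT$ a \emph{tree} if it is a set of cells of levels $1,\ldots,j$ inside $C$ that contains $C$ and contains the parent of each of its other members. We identify cells by the indices of their blocks, so the collection of trees is deterministic. At most $4^m$ trees have $m$ members. By \eqref{eq:pre}, \eqref{eq:post} and induction on the level,
\begin{equation}\label{eq:tree}
|W^-(C)|\le\max_{\cT}\Big\{\sum_{D\in\cT}|\xi(D)|-\sum_{D\in\cT\setminus\{C\}}R(D)\Big\}.
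\end{equation}
Fix a tree with $m$ members, and write $\ell(D)$ for the level of $D$. In each block, the label of the final regulator is independent of the run that precedes it. The two sums in \eqref{eq:tree} are therefore independent.

For the first sum, fix signs $s_D\in\{-1,1\}$. Then $2\theta\sum_Ds_D\xi(D)$ is a sum over blocks, and in a given block each position contributes
\[
g=2\theta\sum_{D\in\cT\text{ containing the block}}s_D\big(\ind{\text{proxy, level }\ell(D)}-\ind{\text{late, level }\ell(D)}\big).
\]
The cells in this sum have distinct levels, so $|g|\le2\theta$. By \eqref{eq:rates} we have $\E g=0$ and $\E g^2=\frac{32}{9}\theta^2\sum2^{-\ell(D)}$, summed over the same cells. Since $D$ has $L2^{\ell(D)}$ blocks, the values of $\E g^2$ add up over all blocks to $\frac{32}9\theta^2Lm$. We apply Lemma~\ref{lm:block}(i) to each block and sum over the $2^m$ choices of signs to get
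\begin{equation}\label{eq:noise}
\E\exp\Big\{2\theta\sum_{D\in\cT}|\xi(D)|\Big\}\le\big(2e^{64\theta^2L}\big)^m=(2e^4)^m.
\end{equation}

For the second sum, call a pair $(D,c)$ with $D\in\cT\setminus\{C\}$ a \emph{box}. Say it is empty if $D$ has no regulator of level $\ell(D)$ and color $c$. There are $L(m-1)$ boxes, and the second sum counts those that are not empty. Each regulator falls in at most one box, independently of the others, and each box receives one regulator on average. So any $i$ given boxes are all empty with probability at most $e^{-i}$. Expanding the product over boxes of $e^{-2\theta}+(1-e^{-2\theta})\ind{\text{empty}}$ gives
\begin{equation}\label{eq:absorb}
\E\exp\Big\{-2\theta\sum_{D\in\cT\setminus\{C\}}R(D)\Big\}
\le\big[1-(1-e^{-1})(1-e^{-2\theta})\big]^{L(m-1)}\le e^{-\theta L(m-1)}.
\end{equation}

Finally, bound the exponential of the maximum in \eqref{eq:tree} by a sum over trees. From \eqref{eq:noise} and \eqref{eq:absorb},
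\[
\E e^{2\theta|W^-(C)|}\le\sum_{m\ge1}(8e^4)^me^{-16(m-1)}\le\frac{e^7}{1-e^{-9}}\le e^8.\qedhere
\]
\end{proof}

\begin{lemma}[Every cell has a surplus]\label{lm:surplus}
For $1\le p\le P$ and every cell $C$ of level $h(p)$, we have $\E e^{-\theta V_p(C)}\le e^{-2}$.
\end{lemma}

\begin{proof}
Suppose first that $p\le2J$. Then $|v_p|\le1$, $\E v_p^2=t_p$, and $\E v_p=(\frac85\,2^{-1/2}-1)t_p\ge t_p/8$. So $g=-\theta v_p$ satisfies $\E g+\E g^2\le-\theta t_p/16$. By Lemma~\ref{lm:block}(ii) and \eqref{eq:heights},
\[
\E e^{-\theta V_p(C)}\le\exp\big\{-\tfrac{6}{16}\,\theta L\,t_p2^{h(p)}\big\}\le e^{-2}.
\]

Now let $p=2J+j$. By \eqref{eq:rates}, $\E u_j=\frac29 2^{-j}$ and $\E u_j^2=\frac69 2^{-j}$. So $g=-2\theta u_j$ satisfies $\E g+\E g^2\le-\theta2^{-j}/3$, and Lemma~\ref{lm:block}(ii) gives $\E e^{-2\theta U(C)}\le e^{-2\theta L}=e^{-32}$. Lemmas~\ref{lm:balance} and~\ref{lm:residual} and the Cauchy--Schwarz inequality yield $\E e^{-\theta V_p(C)}\le e^{-16}e^{4}\le e^{-2}$.
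\end{proof}

To prove Proposition~\ref{pr:overflow}, we round the certificate to cell boundaries. The rounding turns it into a sum of balances of disjoint cells, and these are independent.

\begin{proof}[Proof of Proposition~\ref{pr:overflow}]
A \emph{boundary of level $h$} is either $0$ or the last position of a level-$h$ cell of the extended system. It is also a boundary of every lower level. Take $y_1,\ldots,y_P$ from Lemma~\ref{lm:hall} and round them as follows.
\begin{itemize}
\item For $p\le2J$, let $z_p$ be the smallest boundary of level $h(p-1)$ with $z_p\ge y_p$. Let $C_{p-1}$ be the cell of that level that ends at $z_p$, or the empty set if $z_p=0$.
\item For $p>2J$, let $z_p$ be the largest boundary of level $h(p)$ with $z_p\le y_p$. Let $C_p$ be the cell of that level that starts at $z_p+1$.
\end{itemize}
Put $z_{P+1}=0$. The heights are non-increasing up to $p=2J$ and increasing afterwards. It follows that $z_1\ge\cdots\ge z_{P+1}$ and that $(z_{p+1},z_p]$ is a union of cells of level $h(p)$. Let $m_p$ be the number of these cells.

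For $p\le2J$, replacing $y_p$ by $z_p$ lowers $I_p-S_p$ by at most the number of slots issued in $C_{p-1}$ at the start of phase $p$. This is at most twice the number of phase-$(p-1)$ items in $C_{p-1}$. For $p>2J$, the replacement lowers $I_p-S_p$ by at most the number of phase-$p$ items in $C_p$. In this case $[1,z_p]$ is a union of complete cells inside $[1,n]$, so $S_p(z_p)$ is the same for the policy and for the extended system. Define
\[
\cE=2\sum_{0\le q\le P,\ q\ne2J}\#\{\text{phase-$q$ items in }C_q\}.
\]
Since $[1,z_q]$ is the disjoint union of the intervals $(z_{p+1},z_p]$ with $p\ge q$, we obtain, in the extended system,
\begin{equation}\label{eq:rounded}
\cO\le\cE+\sum_{p=1}^P\{I_p(z_p)-S_p(z_p)\}\le\cE-\sum_{p=1}^PV_p\big((z_{p+1},z_p]\big).
\end{equation}
The second inequality only adds the non-negative term $I_0(z_1)$.

The vector $m=(m_1,\ldots,m_P)$ determines the block indices of all the $z_p$ and all the $C_q$. Fix a deterministic vector $m$ that is compatible with the alignment of the cells, and write $\cE(m)-V(m)$ for the right side of \eqref{eq:rounded}. Then $V(m)$ is a sum of balances of $m_1+\cdots+m_P$ disjoint cells. Each balance is a function of the blocks in its own cell, so Lemma~\ref{lm:surplus} gives
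\[
\E e^{-\theta V(m)}\le e^{-2(m_1+\cdots+m_P)}.
\]
Next, $\theta\cE(m)$ is a sum over blocks in which each position contributes $g=2\theta\sum_q\ind{\text{phase }q}$, summed over those $q$ for which $C_q$ contains the block. Here $0\le g\le2\theta$ and $\E g+\E g^2\le3\theta\sum_q\rho_q$. Each of the $P$ cells $C_q$ has at most $L2^{h(q)}$ blocks, so \eqref{eq:heights} and Lemma~\ref{lm:block}(i) give
\[
\E e^{\theta\cE(m)}\le e^{54\theta LP}.
\]
We now sum over $m$ and use the Cauchy--Schwarz inequality:
\[
\E e^{\theta\cO/2}\le\sum_m\big(\E e^{\theta\cE(m)}\big)^{1/2}\big(\E e^{-\theta V(m)}\big)^{1/2}
\le e^{27\theta LP}(1-e^{-1})^{-P}\le \big(2e^{27\theta L}\big)^P .
\]
By Jensen's inequality, $\E[\cO]\le(54L+2\theta^{-1}\log2)P\le55LP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every bin used by $\widehat\pi$ belongs to a layer, holds an overflow, or holds an item outside phases $1,\ldots,P$. Apply Lemma~\ref{lm:sample} with $k=2^{J-h}$ to each layer in group $h$ of Proposition~\ref{pr:layers}. The rates sum to at most one and $\gamma\ge0$, so Proposition~\ref{pr:overflow} gives
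\[
\E[B_n^{\widehat\pi}]\le n\gamma+2(2L+4)\sum_{i=0}^J\varphi(2^i)+165LJ+1\le n\gamma+(169L+8)\sum_{i=0}^J\varphi(2^i).
\]
By Lemma~\ref{lm:sample}, $\varphi(1)+\varphi(2)\le3\varphi(1)$, and for $2\le i\le J$,
\[
\varphi(2^i)\le4\varphi(2^{i-2})\le8\sum_{2^{i-2}\le k<2^{i-1}}\frac{\varphi(k)}k .
\]
Since $2^{J-1}<n$, the bound \eqref{eq:main} holds with $M=11(169L+8)$.
\end{proof}

The policy solves $O(\log n)$ offline problems exactly. The randomized algorithm of \citet{HR17} runs in expected polynomial time and uses $\OPT+O(\log\OPT)$ bins. Packing the layers with it adds $O(\log^2n)$ to \eqref{eq:main}.

\section{Sharpness of the bound}\label{se:sharp}

With integer sizes, the offline excess is either bounded or of order $\sqrt n$. With real sizes every power in between occurs, and Corollary~\ref{cor:iid} is tight up to a constant factor for each of them.

\begin{proposition}[Intermediate rates]\label{pr:rates}
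For every $0<\alpha<1/2$ there is a distribution with bounded density for which $\Delta_k=\Theta(k^\alpha)$. For this distribution, both $\widehat\pi$ and the best policy that knows the distribution have excess $\Theta(n^\alpha)$.
\end{proposition}

\begin{proof}
Choose $\beta>1$ with $\alpha=(\beta-1)/(2\beta-1)$. Each item has a parameter $s\in(0,1)$ and is either large, with size $2/3-s/6$, or small, with size $1/3+s/6$. Let
\[
\PP(\text{large},\,s\le t)=t/3,\qquad\PP(\text{small},\,s\le t)=(t+t^\beta)/3 .
\]
Among $k$ items, let $Z(t)$ be the number of large items with $s\le t$ minus the number of small ones with $s\le t$, and put $H=\max_{0\le t\le1}Z(t)$.

A bin holds at most two items. Two small items always fit together, two large ones never do, and a large item fits with exactly those small items whose parameter is no larger. By Hall's theorem, the least number of large items left alone is $H$. Thus $\OPT=\lceil(k+H)/2\rceil$, and it suffices to show that $\E H=\Theta(k^\alpha)$.

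Write $Z(t)=Y(t)-kt^\beta/3$, so that $Y$ is centered. If $N(t)$ counts the items of one kind with $s\le t$, and $G(t)=\E N(t)/k\le2/3$, then $(N(t)-kG(t))/(1-G(t))$ is a martingale. Doob's inequality gives $\E\sup_{t\le r}Y(t)^2=O(kr)$. Put $r_i=2^ik^{-1/(2\beta-1)}$, so that $\sqrt{kr_0}=kr_0^\beta=r_0^{1-\beta}=k^\alpha$. We split the maximum over the ranges $[0,r_0]$ and $(r_i,2r_i]$, and use $(x-c)^+\le x^2/(4c)$ on the latter:
\[
\E H\le O(\sqrt{kr_0})+\sum_{i\ge0}O\Big(\frac{kr_i}{kr_i^\beta}\Big)=O(k^\alpha).
\]
Conversely, by the central limit theorem $Z(r_0)/k^\alpha$ converges in law to a normal variable with mean $-1/3$ and variance $2/3$. Hence $\E H\ge\E Z(r_0)^+=\Omega(k^\alpha)$. The last claim follows from Corollary~\ref{cor:iid}.
\end{proof}

The logarithm in Corollary~\ref{cor:iid} is also needed. To see this, we adapt to a known horizon the counting of open bins used by \citet{CCG02}.

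\begin{proposition}[The harmonic sum is necessary]\label{pr:lower}
If the sizes are independent with a bounded density, then every closed policy has expected waste $\Omega(\log n)$, even if it knows the density.
\end{proposition}

\begin{proof}
Let the density be at most $f_0$, let $\mu=\E X_1$, and let $Q$ be the final empty space in the bins used. Put $r=\lceil4/\mu\rceil$ and $\delta=\mu/(8f_0)$. Consider $K=r^i$ with $i\ge1$ and $\E Q\le K\le n$. Its \emph{window} consists of the items that are $k$th from last for $K/r<k\le K$.

The number of bins that receive an item of the window is at least the total size of these items. At most $K/r$ bins receive a later item. So the expected number of bins whose last item lies in the window is at least $\mu(K-K/r)-K/r\ge\mu K/2$.

When an item of the window arrives, at most $K+Q/\delta$ non-empty bins have free space $\delta$ or more, because all but $K$ of them keep that space to the end. The item can leave free space below $\varepsilon$ in its bin only if its size is below $\delta$, or lies within $\varepsilon$ below the free space of one of those bins or of a new bin. The probability of this is at most
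\[
f_0\delta+f_0\varepsilon(1+K+\E Q/\delta)\le\mu/4
\qquad\text{for }\varepsilon=\frac{\mu}{8f_0K(2+1/\delta)} .
\]
Thus the bins whose last item lies in the window have expected empty space at least $\varepsilon\mu K/4$, a positive constant that does not depend on $K$. The windows are disjoint. Either $\E Q\ge\sqrt n$, or there are at least $\frac12\log_rn-1$ of them. In both cases $\E Q=\Omega(\log n)$.
\end{proof}

For the uniform distribution on $(0,u]$ with $u\le1/2$, First Fit Decreasing has bounded expected waste (\citealp{BJLMM84}; see also \citealp{FK91}). So $\gamma_F=\E X_1$ and $\varphi$ is bounded, and Proposition~\ref{pr:lower} matches \eqref{eq:main} up to a constant factor.

\section{On other packing and covering problems}\label{se:other}

Propositions~\ref{pr:layers} and~\ref{pr:overflow} involve only the ranks of the items. The proof of Theorem~\ref{thm:main} uses three further facts: an item fits in the slot of any larger item, separate packings can be combined, and a single item costs at most one. The theorem therefore holds unchanged if the number of items per bin is limited. It also holds if there are several types of bin, with costs at most one, and every item fits in some type.

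The method extends to \emph{bin covering}, in which one maximizes the number of bins filled to level at least one. Let $c_k$ be the expected offline optimum for $k$ items. For $0\le\gamma\le1$, put $\psi(k)=1+\max_{0\le i\le\min\{k,n\}}\{i\gamma-c_i\}$.

\begin{corollary}[Bin covering]
There is a universal constant $M'$ and a policy that depends only on $n$ such that, for every exchangeable sequence and every $0\le\gamma\le1$, the expected number of covered bins is at least $n\gamma-M'\sum_{k=1}^n\psi(k)/k$.
\end{corollary}

\begin{proof}
Number the positions from smallest to largest, so that every item is at least as large as its slot. Arrange each layer in an optimal cover. A bin of this cover is covered once all of its slots are taken, so each unused slot loses at most one bin. The expected number of slots is at most $n$, and the expected number of items that take a slot is at least $n-1-\E[\cO]$. Hence on average at most $1+\E[\cO]$ slots are unused.

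Superadditivity of the optimum gives the analogue of Lemma~\ref{lm:sample}: a Bernoulli sample of rate $a$ covers at least $na\gamma-2\psi(k)$ bins on average when $k\ge na$. The rates sum to at least $1-1/n$, and the rest follows the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions and future direction}\label{se:conclusion}

When the horizon is known, one policy matches the offline excess of every distribution, up to a harmonic sum over smaller horizons. It needs no description of the distribution and no regularity of it. The constant $M$ in our proof is large, and we have not tried to reduce it.

Two questions remain. First, Theorem~\ref{thm:main} compares the two excesses, and it does not determine their difference. When $\Delta_n$ is large, the best possible regret can be much smaller than our bound, as the bounded regret of \citet{BF20} for finitely many sizes shows. A description of the optimal regret for each distribution is still missing. Second, our slots rely on a total order of the items. It would be interesting to know what replaces the harmonic sum in vector bin packing, where only a partial order is available.

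\end{document}
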